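\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ii}{\mathrm{i}}

\title[Flat odd-dimensional sphere bundles]{Flat odd-dimensional sphere bundles without the Mather--Thurston theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Haefliger, Nariman proved that no monomial in the Euler class and the Pontryagin classes $p_1,\dots,p_{n-1}$ vanishes in $H^*(\B\Diff^\delta_+(\bS^{2n-1});\bQ)$. His proof rests on the equivariant Mather--Thurston theorem and on the connectivity of Haefliger's classifying space. We give an elementary proof that uses neither. It is an induction on the degree, based on the Gysin sequence and one cancellation identity. It also shows that these classes are algebraically independent.
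\end{abstract}

\maketitle

\section{Introduction}

Flat oriented $\bS^{2n-1}$-bundles are classified by $\B\Diff_+^\delta(\bS^{2n-1})$, where $\Diff_+$ stands for orientation-preserving $C^\infty$ diffeomorphisms and $\delta$ for the discrete topology. For the circle, Milnor's examples \cite{Mil58} show that the rational Euler class $e$ is non-zero on this space, and Morita \cite{Mor84} proved the same for all its powers (see also \cite{GS87,Nar16,KMM23}). The higher-dimensional problem came out of Haefliger's work on Gelfand--Fuks cohomology \cite[page 154]{Hae78}.

\begin{quest}[Haefliger]
Can the powers of the Euler class be non-zero for flat $\bS^{2n-1}$-bundles?
\end{quest}

Nariman \cite[Theorem 1.2]{Nar25} showed that they can, by proving part (i) of the following theorem. The purpose of this paper is to give a direct proof, which also yields part (ii).

\begin{thm}\label{main}
Let $n\geq 1$.
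\begin{enumerate}
\item[(i)] Every monomial in $e,p_1,\dots,p_{n-1}$ is non-zero in $H^*(\B\Diff^\delta_+(\bS^{2n-1});\bQ)$.
\item[(ii)] The map $\bQ[e,p_1,\dots,p_{n-1}]\to H^*(\B\Diff^\delta_+(\bS^{2n-1});\bQ)$ is injective.
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) is posed as a problem in \cite{Nar25}. Prigge \cite{Pri24} proved it for $n=2$, and to our knowledge it is new for $n\geq3$. The theorem has no volume-preserving analogue, since Maruyama \cite[Theorem 1.5]{Mar26} showed that the $p_i$ vanish in that setting.
\end{rem}

The classes $e$ and $p_i$ come from $\B\Diff_+(\bS^{2n-1})$. There they are the Euler class and the rational Pontryagin classes of the topological $\bR^{2n}$-bundle formed by the open cones on the fibers (see \cite{GRW23}). All we need is that they restrict to the usual classes on $\B\mathrm{SO}(2n)$.

\subsection*{The method}
Nariman uses the equivariant Mather--Thurston theorem to replace $\B\Diff_+^\delta(\bS^{2n-1})$, up to homology, by the Borel construction of a space of Haefliger structures. He then uses the connectivity of Haefliger's classifying space to find a structure fixed by the Hopf action. Prigge builds on the same results. We use none of this theory. Nor do we use Morita's theorem, which is reproved as the case $n=1$.

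We work instead with the diffeomorphisms that slide each Hopf circle along itself. They form a group with the homotopy type of a circle, so there is a class $u$ of degree two, and everything reduces to showing that $u^k\neq0$ for flat bundles. By the Gysin sequence, the obstruction to passing from $u^{k-1}$ to $u^k$ is a homology class of degree $2k-1$. Lifting through a map that wraps each Hopf circle $m$ times divides this obstruction by $m^k$. On the other hand, there are such maps with $m=1,\dots,N+1$ for which the $N$-th finite difference of the lifts cancels on the level of chains. The finite differences of $m^{-k}$ are never zero, so the obstruction vanishes.

\subsection*{Relation to earlier ideas}
For the circle, lifting through finite covers and its effect on the Gysin sequence go back to Morita \cite{Mor84}. Kitano, Mitsumatsu and Morita \cite[Theorem 1.4 and Proposition 1.6]{KMM23} observed that a relation between the lifts of a three-dimensional class forces $e^2\neq0$, and they derived such a relation from the Mather--Thurston theorem. Our inductive step is a version of their observation. The deformation in Lemma \ref{cancel} is Thurston's fragmentation trick \cite{Thu74,Nar20}, which we write out in full, and the alternating sum there is modelled on the polynomial functors of \cite{Wei99}. The Hopf action is Nariman's choice, and the use of weighted circle actions and power maps in part (ii) follows Prigge. The new step is to apply fragmentation to a cube of coverings. This gives the required relation directly, in all degrees and dimensions.

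\subsection*{Flatness up to bordism}
Nariman obtains part (i) together with a bordism theorem for torus actions. We do not need that theorem, but our method recovers it.

\begin{thm}[Nariman]\label{torus}
Let a torus $T$ act smoothly and freely on a manifold $M$. Every $M$-bundle associated with a principal $T$-bundle over a closed oriented manifold is bordant, through $M$-bundles, to a flat one.
\end{thm}

The proof of Theorem \ref{main} occupies Sections \ref{sec:tool} and \ref{sec:proof}, and Theorem \ref{torus} is proved in Section \ref{sec:bordism}. We do not treat the results of \cite{Nar25} on non-abelian Lie groups or on even-dimensional spheres.

\section{Orbit coverings and fragmentation}\label{sec:tool}

In this section $M$ and $M'$ are closed manifolds with smooth actions $t\mapsto R_t$ of $\bR/\bZ$ without fixed points. For a function $f$ on $M$ we write $f'(x)=\partial_t|_{t=0}\,f(R_tx)$.

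\subsection*{Sliding along the orbits}
Put
\[
\tG(M)=\{f\in C^\infty(M,\bR): f'>-1\},\qquad (f*g)(x)=g(x)+f(R_{g(x)}x).
\]
For $f\in\tG(M)$ and $x\in M$, the map $f_x(t)=t+f(R_tx)$ is an increasing diffeomorphism of $\bR$, and $(f*g)_x=f_x\circ g_x$. Thus $\tG(M)$ is a group, in which the inverse of $f$ is $x\mapsto f_x^{-1}(0)$. It acts on $M$ by $x\mapsto R_{f(x)}x$. The constants form a subgroup $\bR$, which acts by the maps $R_t$, and the integers are central and act trivially. Note that $\tG(M)$ is convex and that right multiplications are affine.

A smooth map $\psi\colon M\to M'$ has \emph{speed} $w\in C^\infty(M,\bR)$ if
\[
\psi(R_tx)=R_{\omega_x(t)}\psi(x),\qquad\text{where }\ \omega_x(t)=\int_0^t w(R_\tau x)\,d\tau .
\]
It has \emph{degree} $m$ if moreover $\omega_x(1)=m$ for all $x$. If also $w>0$, we call $\psi$ an \emph{orbit covering} of degree $m$. In that case each $\omega_x$ is a diffeomorphism of $\bR$, and we define
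\[
\psi^\sharp\colon\tG(M')\to\tG(M),\qquad (\psi^\sharp f)(x)=\omega_x^{-1}\bigl(f(\psi(x))\bigr).
\]
Since $\omega_x(t+\tau)=\omega_x(t)+\omega_{R_tx}(\tau)$, we have $(\psi^\sharp f)_x=\omega_x^{-1}\circ f_{\psi(x)}\circ\omega_x$. So $\psi^\sharp$ is a homomorphism. It sends the constant $m$ to the constant $1$.

\subsection*{Flat connections}
A \emph{flat connection} on a manifold $B$ is a smooth family $A=(A_x)_{x\in M}$ of $1$-forms on $B$ such that, for each $x$, the form $dt-A_{R_tx}$ on $B\times\bR$ is integrable. Following its leaves over a path in $B$ gives a diffeomorphism of $\bR$ for each $x$. These are the maps $f_x$ for an element $f\in\tG(M)$, the \emph{transport} along the path, which depends only on the homotopy class of the path. Recording the transports along the edges of each singular simplex defines a simplicial map $h_A$ from the singular complex of $B$ to the nerve $\B\tG(M)^\delta$. We need two facts.

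\smallskip
(a) \emph{Every map $B\to\B\tG(M)^\delta$ is homotopic to some $h_A$.} We may assume that $B$ is connected. Let $\rho$ be the induced homomorphism on $\pi_1(B)$. The group is convex and right multiplications are affine, so a partition of unity gives a smooth map $b\mapsto g^b$ from the universal cover of $B$ to $\tG(M)$ with $g^{b\gamma}=g^b*\rho(\gamma)$. The graphs of the functions $b\mapsto g^b_x(t)$ descend to the leaves of a flat connection on $B$ whose holonomy is conjugate to $\rho$.

\smallskip
(b) \emph{If $A$ is a flat connection for $M'$ and $\psi\colon M\to M'$ is an orbit covering of speed $w$, then $(\psi^*A)_x=A_{\psi(x)}/w(x)$ is a flat connection for $M$, and $h_{\psi^*A}=\B\psi^\sharp\circ h_A$.} This follows by substituting $\omega_x(t)$ for $t$ in the form $dt-A_{R_t\psi(x)}$.

\subsection*{The cancellation identity}
For $s\in\{0,1\}^N$ let $|s|=s_1+\dots+s_N$. A family of maps $\psi_s\colon M\to M'$ is \emph{$r$-local} if every point of $M$ has a neighborhood on which $\psi_s$ depends on at most $r$ of the coordinates of $s$.

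\begin{lem}\label{cancel}
Let $\psi_s\colon M\to M'$, $s\in\{0,1\}^N$, be an $r$-local family of orbit coverings. If $N>rj$, then
\[
\sum_s(-1)^{|s|}(\psi_s^\sharp)_*\colon H_j(\B\tG(M')^\delta;\bZ)\longrightarrow H_j(\B\tG(M)^\delta;\bZ)
\]
is zero.
\end{lem}

\begin{proof}
A homology class comes from a finite complex, and hence from an open subset $B$ of a Euclidean space. By (a) it has the form $(h_A)_*z$ with $z\in H_j(B;\bZ)$. Put $A^s=\psi_s^*A$. By (b) we must show that $\sum_s(-1)^{|s|}(h_{A^s})_*z=0$.

Choose a smooth partition of unity $\lambda_1,\dots,\lambda_l$ on $M$ and sets $I_a\subset\{1,\dots,N\}$ of size at most $r$ such that, for $x\in\operatorname{supp}\lambda_a$, the form $A^s_x$ depends only on the $s_i$ with $i\in I_a$. For $\mathbf b=(b_1,\dots,b_l)\in B^l$ and $x\in M$ put
\[
\beta(\mathbf b,x)=\sum_a\lambda_a(x)b_a,\qquad \beta'(\mathbf b,x)=\sum_a\lambda_a'(x)b_a .
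\]
Writing $A^s_x(b;v)$ for the value of $A^s_x$ on the vector $v$ at the point $b$, define
\[
\widehat A^s_x=\frac{\sum_a\lambda_a(x)\,A^s_x(\beta;db_a)}{1-A^s_x(\beta;\beta')}.
\]
On the diagonal $B\subset B^l$ we have $\beta=b$ and $\beta'=0$. As $M$ is compact, the diagonal has an open neighborhood $W$ on which $\beta\in B$ and the denominator is positive, for all $x$ and $s$. The form $dt-\widehat A^s_{R_tx}$ on $W\times\bR$ is a positive multiple of the pullback of $dt-A^s_{R_tx}$ under $(\mathbf b,t)\mapsto(\beta(\mathbf b,R_tx),t)$. So $\widehat A^s$ is a flat connection on $W$. It restricts to $A^s$ on the diagonal.

The image of $z$ in $W$ is carried by a compact set, and so by a union of cubes of a fine coordinate grid, all contained in $W$. By cellular homology it is represented by a linear combination of $j$-dimensional cubes of this grid. Along one such cube $C$, at most $j$ of the points $b_a$ vary. Since $N>rj$, there is an index $i$ that lies in none of the corresponding sets $I_a$.

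The restriction of $\widehat A^s_x$ to $C$ is independent of $s_i$ for every $x$. Indeed, if $\lambda_a(x)\neq0$ for some $b_a$ that varies, then $A^s_x$ is independent of $s_i$. Otherwise the numerator vanishes on $C$. Hence, after the cubes are triangulated, the terms of $\sum_s(-1)^{|s|}h_{\widehat A^s}(C)$ cancel in pairs.
\end{proof}

\section{Non-vanishing of the characteristic classes}\label{sec:proof}

Unless stated otherwise, $\bS^{2n-1}\subset\bC^n$ carries the Hopf action $R_tx=e^{2\pi\ii t}x$. We first construct the families to which Lemma \ref{cancel} will be applied. For the circle one can take $N$ disjoint arcs and let $\psi_s$ make one extra turn on the $i$-th arc when $s_i=1$. In general the arcs are replaced by neighborhoods of great spheres in general position.

\begin{lem}\label{cube}
For all $n,N\geq1$ there are an integer $n'$ and a $(2n-1)$-local family of orbit coverings $\psi_s\colon\bS^{2n-1}\to\bS^{2n'-1}$, $s\in\{0,1\}^N$, such that $\psi_s$ has degree $1+|s|$.
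\end{lem}

\begin{proof}
Choose complex linear forms $\ell_1,\dots,\ell_N$ on $\bC^n$ of norm one such that any $2n$ of their real parts are linearly independent. By compactness, for small $\epsilon>0$ no point lies in $2n$ of the closed sets
\[
U_i=\{x\in\bS^{2n-1}:|\operatorname{Re}\ell_i(x)|\leq\epsilon\}.
\]
Choose a smooth non-decreasing degree one self-map $\zeta\mapsto e^{2\pi\ii\eta(\zeta)}\zeta$ of $\bS^1$ that equals $1$ where $|\operatorname{Re}\zeta|>\epsilon$. Here $\eta\colon\bS^1\to\bR$ is smooth and $\eta'\geq-1$. Choose also a smooth radial function $\kappa\colon\bC\to[0,1]$ that equals $1$ near $0$ and vanishes outside the disk of radius $\epsilon$. Writing $\ell=\ell_i(x)$, define $\chi_i\colon\bS^{2n-1}\to\bS^{2n+1}\subset\bC\oplus\bC^n$ by
\[
\chi_i(x)=\exp\Bigl(2\pi\ii\,\bigl(1-\kappa(\ell)\bigr)\,\eta\bigl(\ell/|\ell|\bigr)\Bigr)\,\frac{(\ell,\kappa(\ell)x)}{\|(\ell,\kappa(\ell)x)\|}.
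\]
This map is smooth because $1-\kappa$ vanishes near $0$. The fraction is equivariant, so $\chi_i$ has speed $w_i=1+(1-\kappa)\eta'\geq0$ and degree one. Outside $U_i$ we have $\kappa(\ell)=0$ and $|\operatorname{Re}(\ell/|\ell|)|>\epsilon$, so $\chi_i=(1,0)$ there.

Put $\chi_i^1=\chi_i$, let $\chi_i^0$ be the constant map with value $(1,0)$, and set
\[
\psi_s(x)=x\otimes\chi_1^{s_1}(x)\otimes\dots\otimes\chi_N^{s_N}(x).
\]
This is a unit vector in $\bC^{n'}$, where $n'=n(n+1)^N$. Speeds add under tensor products, so $\psi_s$ has speed $1+\sum_i s_iw_i>0$ and degree $1+|s|$. Near a point $x$, it depends only on those $s_i$ for which $x\in U_i$.
\end{proof}

For $n,q\geq1$ put $\tG_n=\tG(\bS^{2n-1})$ and $G_{n,q}=\tG_n/q\bZ$, and give these groups the $C^\infty$ topology. The homotopy $(1-\tau)f+\tau f(x_0)$, for a fixed point $x_0$ of the sphere, deformation retracts $G_{n,q}$ onto the circle $\bR/q\bZ$. Hence $\B G_{n,q}\simeq\B(\bR/q\bZ)=\bC P^\infty$. Let
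\[
u\in H^2(\B G_{n,q}^\delta;\bZ)
\]
be the pullback of the standard generator. Since $\tG_n$ is contractible, $u$ is the Euler class of the circle bundle $\B\tG_n^\delta\to\B G_{n,q}^\delta$, whose fiber is $\B(q\bZ)$.

\begin{thm}\label{powers}
For all $n,q\geq1$ and $k\geq0$, the class $u^k$ is non-zero in $H^{2k}(\B G_{n,q}^\delta;\bQ)$.
\end{thm}

\begin{proof}
We use induction on $k$, for all $n$ and $q$ at once. The case $k=0$ is clear, so let $k\geq1$. Fix $N>(2n-1)(2k-1)$ and take the maps $\psi_s$ of Lemma \ref{cube}. Let $L$ be a common multiple of their degrees, and put
\[
G=G_{n,q},\qquad G'=G_{n',qL},\qquad c_s=\frac{L}{1+|s|}.
\]
The homomorphism $\psi_s^\sharp\colon\tG_{n'}\to\tG_n$ sends the constant $qL$ to $c_sq$. It therefore induces a homomorphism $\phi_s\colon G'\to G$, and a map of the two circle bundles that covers $\B\phi_s$ and has degree $c_s$ on the fibers.

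Consider the integral Gysin sequence
\[
H_{2k}(\B G^\delta)\xrightarrow{\ u\,\cap\ }H_{2k-2}(\B G^\delta)\xrightarrow{\ \mu\ }H_{2k-1}(\B\tG_n^\delta)
\]
and its analogue for $G'$. Naturality for a map of degree $c_s$ on the fibers gives
\[
\phi_s^*u=c_s\,u,\qquad (\psi_s^\sharp)_*\circ\mu=c_s\,\mu\circ(\phi_s)_*.
\]
By induction there is a class $y\in H_{2k-2}(\B G'^{\,\delta})$ with $\langle u^{k-1},y\rangle\neq0$. Lemma \ref{cancel}, applied to $\mu(y)$, gives
\[
\mu\Bigl(\sum_s(-1)^{|s|}c_s\,(\phi_s)_*y\Bigr)=\sum_s(-1)^{|s|}(\psi_s^\sharp)_*\mu(y)=0 .
\]
By exactness, the sum in parentheses equals $u\cap z$ for some $z\in H_{2k}(\B G^\delta)$. Then
\[
\langle u^k,z\rangle=\sum_s(-1)^{|s|}c_s\,\langle\phi_s^*u^{k-1},y\rangle=\langle u^{k-1},y\rangle\sum_s(-1)^{|s|}c_s^k .
\]
This is non-zero, because
\[
\sum_s\frac{(-1)^{|s|}}{(1+|s|)^k}=\int_{[0,1]^k}(1-t_1\cdots t_k)^N\,dt_1\cdots dt_k>0.\qedhere
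\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_1,\dots,a_n$ be positive integers with product $q$. Let $M$ be the sphere $\bS^{2n-1}$ with the linear action $R_tx=(e^{2\pi\ii a_1t}x_1,\dots,e^{2\pi\ii a_nt}x_n)$. The map
\[
\psi(x)=\frac{(x_1^{q/a_1},\dots,x_n^{q/a_n})}{\|(x_1^{q/a_1},\dots,x_n^{q/a_n})\|}
\]
is an orbit covering of constant speed $q$ from $M$ to the Hopf sphere. So $\psi^\sharp f=(f\circ\psi)/q$ induces a continuous homomorphism
\[
G_{n,q}\longrightarrow\tG(M)/\bZ\longrightarrow\Diff_+(\bS^{2n-1}).
\]
On the circle $\bR/q\bZ$ this is the linear action with weights $a_1,\dots,a_n$. Since $\B G_{n,q}\simeq\B(\bR/q\bZ)$, pullback along $\B G_{n,q}^\delta\to\B\Diff^\delta_+(\bS^{2n-1})$ is given by
\[
e\longmapsto a_1\cdots a_n\,u^n,\qquad p_i\longmapsto\sigma_i(a_1^2,\dots,a_n^2)\,u^{2i},
\]
where $\sigma_i$ is the $i$-th elementary symmetric polynomial. With all weights equal to $1$, every monomial goes to a positive multiple of a power of $u$. Theorem \ref{powers} now gives (i).

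For (ii), let $P\in\bQ[e,p_1,\dots,p_{n-1}]$ be non-zero and homogeneous of degree $2k$. It goes to $\overline P(a_1,\dots,a_n)\,u^k$, where $\overline P$ is obtained by substituting $a_1\cdots a_n$ for $e$ and $\sigma_i(a_1^2,\dots,a_n^2)$ for $p_i$. These $n$ polynomials are algebraically independent, as the square of the first is $\sigma_n(a_1^2,\dots,a_n^2)$. So $\overline P$ is a non-zero polynomial, and it is non-zero at some point with positive integer coordinates. Theorem \ref{powers} applies again.
\end{proof}

\section{Flat bundles in a given bordism class}\label{sec:bordism}

This section is not needed for Theorem \ref{main}. We prove Theorem \ref{torus} by running the same induction in oriented bordism $\Omega_*$.

\begin{lem}\label{cancelbord}
Lemma \ref{cancel} holds with $\Omega_j$ in place of $H_j$.
\end{lem}

\begin{proof}
We keep the notation of that proof, with $z$ now a map from a closed oriented $j$-manifold $S$ to $B$. Deform it in $W$ to a map into a finite complex $K$ of grid cubes of dimension at most $j$. Let $K_i$ be the union of the cubes of $K$ on which $\widehat A^s$ is independent of $s_i$. We have seen that the $K_i$ cover $K$.

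In each coordinate, apply a monotone map that preserves the grid intervals and collapses a neighborhood of each grid value to that value. This deforms $S\to K$ so that the interiors $O_i$ of the preimages of the $K_i$ cover $S$. After triangulating $K$, the maps $h_{\widehat A^s}$ give maps $h_s\colon S\to\B\tG(M)^\delta$, and $h_s|_{O_i}$ is independent of $s_i$.

For any such open cover and maps we have $\sum_s(-1)^{|s|}[S,h_s]=0$, by induction on $N$. If $N=0$, then $S$ is empty. Otherwise choose a compact codimension zero submanifold $V\subset O_1\cup\dots\cup O_{N-1}$ whose interior contains $S\setminus O_N$. For $s\in\{0,1\}^{N-1}$, the maps $h_{s,0}$ and $h_{s,1}$ agree outside the interior of $V$. Cutting and pasting gives
\[
[S,h_{s,0}]-[S,h_{s,1}]=[V\cup_{\partial V}(-V),\,h_{s,0}\cup h_{s,1}].
\]
The maps on the right satisfy the hypothesis with $N-1$ in place of $N$.
\end{proof}

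\begin{lem}\label{one}
For all $n,q\geq1$ and $k\geq0$ there is a closed oriented $2k$-manifold $Z_k$ with a map to $\B G_{n,q}^\delta$ such that $\langle u^k,[Z_k]\rangle=1$.
\end{lem}

\begin{proof}
We follow the proof of Theorem \ref{powers}. By induction there is a closed oriented $(2k-2)$-manifold $Y\to\B G'^{\,\delta}$ with $\langle u^{k-1},[Y]\rangle=1$. Let $S\to\B\tG_{n'}^\delta$ be the induced circle bundle over $Y$, and let $D$ be its disk bundle. By Lemma \ref{cancelbord}, the disjoint union of the maps $S\to\B\tG_n^\delta$ given by the $\psi_s^\sharp$, with signs $(-1)^{|s|}$, bounds a map $X\to\B\tG_n^\delta$.

On the $s$-th copy of $S$, the composite to $\B G^\delta$ factors through $Y$, so it extends over $D$. Capping off gives a closed manifold $Z\to\B G^\delta$. The lift on $X$ trivializes $u$ there. On the $s$-th copy of $(D,S)$, the resulting relative Euler class is $c_s$ times the Thom class. Hence
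\[
\langle u^k,[Z]\rangle=\pm\sum_s(-1)^{|s|}c_s^k .
\]

Now fix a prime $p$ and a power $m>N$ of $p$. In the definition of $\psi_s$, replace the first factor $x$ by $x^{\otimes m}$. The degrees become $m+|s|$. Let $L$ be their least common multiple, so that $c_s=L/(m+|s|)$. Then $c_s$ is prime to $p$ for $s=0$ and divisible by $p$ for all other $s$. So $\langle u^k,[Z]\rangle$ is prime to $p$. The values of $u^k$ on closed oriented manifolds thus form a subgroup of $\bZ$ that lies in no $p\bZ$, and this subgroup contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Write $T=(\bR/\bZ)^l$. Classifying the principal bundle $M\to M/T$ gives a smooth equivariant map $(\theta_1,\dots,\theta_l)\colon M\to(\bS^{2n-1})^l$ for some $n$. The group $G=(G_{n,1})^l$ acts on $M$ as follows: $(f_1,\dots,f_l)$ moves $x$ by the element $(f_1(\theta_1x),\dots,f_l(\theta_lx))$ of $T$. This extends the action of $T$, and $\B T\simeq\B G$. It therefore suffices to show that $\Omega_*(\B G^\delta)\to\Omega_*(\B T)$ is onto.

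By Lemma \ref{one}, the fundamental classes of the products $Z_{k_1}\times\dots\times Z_{k_l}\to\B G^\delta$ map to a basis of the free abelian group $H_*(\B T;\bZ)$. By the Atiyah--Hirzebruch spectral sequence, these products generate $\Omega_*(\B T)$ as a module over the oriented bordism ring. The same argument applies to unoriented bordism.
\end{proof}

\end{document}
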